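\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bo}{\mathcal{O}}
\newcommand{\gexp}{\mathtt{exp}}
\newcommand{\out}{\mathtt{OUT}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\height}{\mathrm{height}}
\newcommand{\dd}{\mathinner{.\,.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Short Proof of Balancing for Generalized Straight-Line Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Navarro, Olivares, and Urbina showed that a balanceable Generalized
Straight-Line Program (GSLP) $G$ for a string of length $n$ has an equivalent
GSLP of size $\bo(|G|)$ and height $\bo(\log n)$. Their argument rests on the
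machinery that Ganardi, Je\.z, and Lohrey developed for ordinary SLPs. We give
a short proof from first principles, which is new for ordinary SLPs as well.
It consists of one recursion on a forest: cut every path at a length
threshold, and then keep the nodes of even depth or those of odd depth,
whichever are fewer. The balanced grammar has size at most $10|G|$, and every
variable of $G$ that expands to $\ell$ symbols has height at most
$4\lfloor\log_2\ell\rfloor$ in it. Given the expansion lengths, the
construction takes linear time and never reads the programs in the rules.
\end{abstract}

\section{Introduction}

A highly repetitive text $T[1\dd n]$ can be stored as a small grammar that
generates it and nothing else, a \emph{straight-line program (SLP)}. Many
queries on $T$ are then answered by walking down the derivation tree, so one
wants grammars that are both small and shallow. Rytter \cite{Ryt03} and
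Charikar et al.~\cite{CLL05} reached height $\bo(\log n)$ by paying a
logarithmic factor in size. Ganardi, Je\.z, and Lohrey \cite{GJL21} proved that
a constant factor is enough.

Navarro, Olivares, and Urbina carried this result over to run-length rules
\cite{NOU22}, and then to \emph{Generalized SLPs (GSLPs)} \cite{NU24,NOU24},
where a right-hand side may be the output of an arbitrary program. Their
balancing theorem \cite[Thm.~3]{NOU24} applies whenever no variable occurs just
once in such an output. It is the basis of their algorithms for accessing and
querying iterated and run-length grammars.

We know of two routes to results of this kind. The first one
\cite{GJL21,NOU22,NU24,NOU24} counts the paths into and out of each variable,
and uses both counts to split the grammar into disjoint \emph{symmetric centroid
paths}. It then builds weight-balanced grammars for the suffixes and prefixes
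hanging from each path, and bounds the height by a telescoping sum. The second
one, due to Ganardi \cite{Gan21}, works on the \emph{heavy forest} of Bille et
al.~\cite{BLR15}. It needs no path counts and yields the stronger
\emph{contracting} grammars, but it must solve the prefix problem on trees
instead of paths, which takes a considerably longer construction. Cicalese et
al.~\cite{CLG26} and Duyster and Kociumaka \cite{DK26} recently extended this
route to run-length rules.

In this paper we show that the prefix problem on trees is easy if one asks only
for what balancing needs. Our contributions are as follows.
\begin{enumerate}
\item We build a weight-balanced grammar for all the node-to-root paths of a
labeled forest (Lemma~\ref{lem:forest}). The construction makes a single
recursive call, on at most half of the nodes, so its size and its time are
geometric sums.
\item We derive the GSLP balancing theorem from that lemma
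(Theorem~\ref{thm:main}), without counting paths, decomposing the grammar into
disjoint paths, or invoking any earlier balancing result.
\item We obtain slightly more than the original statement. The constants are
small and explicit, and the height bound holds for each original variable in
terms of its own length. Our algorithm also needs only the expansion lengths,
whereas the one in \cite{NOU24} uses the multiplicity of each variable in each
program output.
\end{enumerate}

Several ingredients are borrowed. The reduction from balancing to prefixes in a
forest is Ganardi's \cite{Gan21}. Splitting at a weight threshold and pairing
neighbors are the two operations that Ganardi et al.~\cite[Prop.~2.2]{GJL21}
apply to a single path, and the pairing goes back to parallel prefix sums
\cite{LF80}. Choosing the least populated class of levels is a familiar device
in depth reduction (cf.~\cite{Val77}). What we add is the way of combining
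them: we pair on both sides of the cut at once and choose the parity by
counting, which handles a forest as easily as a path.

\section{Preliminaries}

\subsection{Generalized Straight-Line Programs}

We denote the empty string by $\varepsilon$ and the length of a string $w$ by
$|w|$.

\begin{definition}[cf.~\cite{NOU24}]
A \emph{GSLP} $G$ has a finite set of variables, one of them initial, and one
rule for each variable $A$. The rule is of one of three kinds:
\begin{itemize}
\item \emph{terminal}, $A\to a$ for a symbol $a$, of size $1$;
\item \emph{binary}, $A\to BC$ for variables $B$ and $C$, of size $2$;
\item \emph{special}, $A\to x$ for a program $x$ that outputs a nonempty
sequence $\out(x)$ of variables, of size $|x|$.
\end{itemize}
The \emph{children} of $A$ are, respectively, none, $B$ and $C$, or the entries
of $\out(x)$, and no variable may be its own proper descendant. The size $|G|$
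is the total size of the rules. We call $G$ \emph{balanceable} if every variable
that occurs in some $\out(x)$ occurs in it at least twice.
\end{definition}

An SLP is a GSLP without special rules, and thus it is balanceable. Ordinary
rules with longer right-hand sides can be split into binary ones beforehand.

The \emph{expansion} $\gexp(A)$ is $a$ if $A\to a$, and otherwise it is the
concatenation of the expansions of the children of $A$. We abbreviate
$|A|=|\gexp(A)|$. The \emph{height} of $A$ is $0$ if its rule is terminal, and
otherwise it is one more than the largest height of a child. The string
generated by $G$, and the height of $G$, are those of its initial variable. As
usual, the input has no useless variables, so $|A|\le n$ for all $A$. We work on
a RAM whose words can hold a length or a variable name. There,
$\lfloor\log_2 \ell\rfloor$ is computed in constant time \cite{FW93}.

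\subsection{Ranks and Joins}

\begin{definition}
The \emph{rank} of a variable is $\rk(A)=\lfloor\log_2|A|\rfloor$. A child of
$A$ is \emph{heavy} if it has the same rank as $A$. All other children have
smaller rank.
\end{definition}

We allow $\varepsilon$ to stand in place of a variable, with empty expansion.
The \emph{join} $X\circ Y$ is $X$ if $Y=\varepsilon$, it is $Y$ if
$X=\varepsilon$, and otherwise it is a fresh variable with right-hand side $XY$,
whose length we record. A join therefore expands to $\gexp(X)\gexp(Y)$, takes
constant time, creates at most one binary rule, and lies at most one edge above
its nonempty operands.

\section{Balancing Generalized SLPs}

We start with the only place where balanceability is used.

\begin{lemma}\label{lem:heavy}
In a balanceable GSLP, a variable with a heavy child has a binary rule, and its
other child is not heavy.
\end{lemma}

\begin{proof}
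Let $\rk(A)=k$. Two occurrences of children of rank $k$ would give
$|A|\ge 2^{k+1}$, so there is at most one. Each child in a special rule occurs
at least twice, and thus it is not heavy.
\end{proof}

Only the edges to heavy children can make a grammar deep, since all the others
lower the rank. To skip a chain of such edges, we need variables for the strings
that hang to its left and to its right. The next lemma provides them.

\begin{definition}
A \emph{labeled forest} is a rooted forest in which each node $v$ carries a
\emph{label} $X_v$, which is $\varepsilon$ or a variable of known length. We
write $p(v)$ for the parent of $v$, with $p(v)=\bot$ if $v$ is a root. The
\emph{path string} of $v$ is
\[
w(v)=\gexp(X_v)\cdot w(p(v)),\qquad\text{where } w(\bot)=\varepsilon .
\]
\end{definition}

\begin{lemma}\label{lem:forest}
Let $F$ be a labeled forest of $m$ nodes, and let $k$ be an integer such that
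$|w(v)|<2^{k+1}$ for all $v$. With at most $4m$ joins and in $\bo(m)$ time, we
can build from the labels a variable (or $\varepsilon$) $P_v$ for each node $v$,
so that:
\begin{enumerate}
\item $P_v$ expands to $w(v)$; and
\item if the derivation of $P_v$ is stopped at the labels, then every leaf $X$
has depth at most $4(k-\rk(X))+2$.
\end{enumerate}
The same holds if the labels of each path are concatenated in the opposite
order.
\end{lemma}

\begin{proof}
We use induction on $m$. If all the labels are $\varepsilon$, in particular if
$m=0$, we take $P_v=\varepsilon$ for all $v$. Otherwise we perform three steps,
with the convention $X_\bot=Q_\bot=\varepsilon$.

\medskip\noindent\emph{Cut.}
Call a node $u$ a \emph{pivot} if $|w(p(u))|<2^k\le|w(u)|$. The path from $v$ to
its root contains exactly one pivot if $|w(v)|\ge 2^k$, and none otherwise.
Delete the pivots, so that their children become roots. Let $F'$ be the
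resulting forest, with parents $p'$ and path strings $w'$. Then
\begin{equation}\label{eq:cut}
w(v)=\begin{cases}
w'(v) & \text{if the path of $v$ has no pivot,}\\
\gexp(X_v)\cdot w'(p(v)) & \text{if $v$ is a pivot,}\\
w'(v)\cdot w(u) & \text{if $v$ is a proper descendant of a pivot $u$.}
\end{cases}
\end{equation}
Every node $v$ of $F'$ satisfies $|w'(v)|<2^k$. This is immediate in the first
case, and in the third one $|w'(v)|=|w(v)|-|w(u)|<2^{k+1}-2^k$.

\medskip\noindent\emph{Halve.}
Classify the nodes of $F'$ by the parity of their depth in $F'$, and let $K$ be
the smaller class (either one, in a tie), so that $|K|\le m/2$. Turn $K$ into a
labeled forest: the parent of $v\in K$ is its grandparent in $F'$, if it has
one, and its label is
\[
Y_v=X_v\circ X_{p'(v)} .
\]
The path string of $v$ in this forest is still $w'(v)$. We can thus apply the
induction hypothesis with $k-1$, and obtain $Q_v$ expanding to $w'(v)$ for every
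$v\in K$. Each remaining node $v$ of $F'$ has $p'(v)\in K\cup\{\bot\}$, and we
set
\[
Q_v=X_v\circ Q_{p'(v)} ,
\]
which also expands to $w'(v)$.

\medskip\noindent\emph{Assemble.}
Following the three cases of Eq.~\eqref{eq:cut}, we set
\[
P_v=Q_v,\qquad P_v=X_v\circ Q_{p(v)},\qquad P_v=Q_v\circ P_u ,
\]
respectively. This gives property 1.

\medskip
Outside the recursive call, each node causes at most one join when halving and
one when assembling. The total is then at most $2m+4(m/2)=4m$. Top-down
traversals find the values $|w(v)|$, the pivot above each node, and the parities
in $\bo(m)$ time, so the total time is $\bo(m+m/2+\cdots)=\bo(m)$.

For property 2, follow a path from $P_v$ down to a leaf $X$. By construction,
one of the following happens.
\begin{itemize}
\item Within $2$ edges, the path ends at the label of a pivot. The bound holds
because $\rk(X)\le k$.
\item Within $3$ edges, it ends at the label of a node of $F'$. The bound holds
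because $\rk(X)\le k-1$.
\item Within $3$ edges, it reaches some $Q_y$ with $y\in K$. By induction it
reaches some $Y_z$ within $4(k-1-\rk(Y_z))+2$ further edges, and then $X$ within
one more. Since $\rk(Y_z)\ge\rk(X)$, its length is at most
\[
3+\bigl(4(k-1-\rk(X))+2\bigr)+1~=~4(k-\rk(X))+2 .
\]
\end{itemize}
To obtain the opposite order, swap the operands of every join.
\end{proof}

\begin{example}
Let $F$ be a path with nodes $1,\dots,7$, rooted at $1$, whose labels have
lengths $1,2,1,6,1,2,1$, and let $k=3$. The only pivot is node $4$. Deleting it
leaves two paths of three nodes, and $K=\{2,6\}$. Halving creates
$Y_2\to X_2X_1$ and $Y_6\to X_6X_5$, which the recursive call returns as $Q_2$
and $Q_6$, and then $Q_3\to X_3Y_2$ and $Q_7\to X_7Y_6$. Assembling creates
$P_4\to X_4Q_3$, $P_5\to X_5P_4$, $P_6\to Y_6P_4$, and $P_7\to Q_7P_4$. The long
label $X_4$ is within two edges of every $P_v$ that contains it.
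\end{example}

We can now prove the balancing theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a balanceable GSLP generating $T[1\dd n]$, and let $t(G)$ be the time
to compute the expansion lengths of its variables. In $\bo(|G|+t(G))$ time we can
build a GSLP $G'$ that generates $T$, has size at most $10|G|$, and has height
at most $4\lfloor\log_2 n\rfloor$. Moreover, $G'$ has the same special rules as
$G$, and every variable $A$ of $G$ keeps its expansion and has height at most
$4\,\rk(A)$ in $G'$.
\end{theorem}

\begin{proof}
Compute all the lengths and ranks. For each variable $A$ with a heavy child, let
$p(A)$ be that child. By Lemma~\ref{lem:heavy}, it is unique and is found by
looking at the binary rules only. The pointers $p$ are the parent pointers of a
forest on the variables, and the variables of each tree share one rank. The
roots, which include all the variables with terminal or special rules, keep
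their rules in $G'$.

Consider a tree with root $Z$ and rank $k$. Each variable $A\ne Z$ in it has the
rule $A\to l(A)\,p(A)\,r(A)$, where one of $l(A)$ and $r(A)$ is $\varepsilon$ and
the other is a variable of rank less than $k$. If $A=A_1,\dots,A_s,Z$ is the path
from $A$ to the root, then $A$ derives
\[
l(A_1)\cdots l(A_s)\;\;Z\;\;r(A_s)\cdots r(A_1).
\]
The parts on the two sides of $Z$ expand to $|A|-|Z|<2^{k+1}-2^k=2^k$ symbols in
total. We can therefore apply Lemma~\ref{lem:forest}, with parameter $k-1$, to
the forest obtained by deleting $Z$ from the tree. We do so once with the labels
$l$, and once with the labels $r$ in the opposite order. This yields $L_A$ and
$R_A$ for the two sides, which are not both $\varepsilon$. We replace the rule of
$A$ by the binary rule
\[
A\to L_A\,(Z\circ R_A)\quad\text{if } L_A\ne\varepsilon,
\qquad\qquad
A\to Z\,R_A\quad\text{otherwise.}
\]
Doing this for every tree gives $G'$. The construction uses only the lengths, so
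the trees can be processed in any order, in $\bo(|G|)$ total time.

We make at most $4+4+1=9$ joins per non-root variable. There are at most $|G|/2$
such variables, because their rules are binary. Each join adds at most $2$ to
the size, so $|G'|\le|G|+18\cdot|G|/2=10|G|$.

Finally, we show by induction on $k$ that every variable of $G$ of rank $k$ has,
in $G'$, a finite derivation with the same expansion and height at most $4k$. If
$k=0$, its rule is terminal and unchanged. Let $k\ge1$. A root $Z$ keeps its
children, all of smaller rank, so it keeps its expansion and
$\height(Z)\le 4(k-1)+1$. For a non-root $A$ in the tree of $Z$, both $L_A$ and
$R_A$ are built from labels $X$ of rank less than $k$. Hence they have the
intended expansions, and so does $A$. By Lemma~\ref{lem:forest} and the induction
hypothesis, each of them is $\varepsilon$ or has height at most
\[
\max_X\,\bigl(4(k-1-\rk(X))+2+4\,\rk(X)\bigr)~=~4k-2 .
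\]
Since $A$ is at most two edges above $L_A$, $Z$, and $R_A$, we get
$\height(A)\le 4k$. The claims on $G'$ follow by taking the initial variable.
\end{proof}

\section{Run-Length and Iterated SLPs}

Because the special rules are untouched, Theorem~\ref{thm:main} stays within the
two subclasses of GSLPs studied in \cite{NOU24}. A \emph{run-length SLP (RLSLP)}
has special rules $A\to B^t$ with $t\ge3$, of size $2$. It is balanceable, and its
lengths are computed bottom-up in linear time.

\begin{corollary}
From an RLSLP $G$ generating $T[1\dd n]$ we can build, in $\bo(|G|)$ time, an
equivalent RLSLP of size at most $10|G|$ and height at most
$4\lfloor\log_2 n\rfloor$. If $G$ is an SLP, so is the result.
\end{corollary}

An \emph{iterated SLP of degree $d$ ($d$-ISLP)} has special rules
$A\to\prod_{i=k_1}^{k_2}B_1^{i^{c_1}}\cdots B_t^{i^{c_t}}$ of size $2t+2$, with
integers $k_1,k_2\ge1$ and $0\le c_j\le d$.

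\begin{corollary}
Every $d$-ISLP $G$ generating $T[1\dd n]$ has an equivalent $d$-ISLP of size
$\bo(|G|)$ and height at most $4\lfloor\log_2 n\rfloor$.
\end{corollary}

\begin{proof}
We first make $G$ balanceable, essentially as in \cite[Sec.~5]{NOU24}. A rule
with $k_1\ne k_2$ already outputs each $B_j$ at least twice. In a rule with
$k_1=k_2$, give each factor with exponent at least $2$ its own variable and
special rule, and concatenate the $t$ factors with binary rules. If $t=1$, just
rename $A$ to the variable of its only factor. The size grows by a constant
factor, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusions}

We have proved the balancing theorem for GSLPs, and with it the one for SLPs,
with one recursion on forests and one induction on ranks. Cutting halves the
length bound, and choosing a parity halves the number of nodes. The first fact
pays for the height, and the second for the size and the time.

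The height bound $4\,\rk(A)$ is proved for the variables of the input grammar.
We do not claim it for the auxiliary variables, so our result does not replace
the contracting grammars of \cite{Gan21,CLG26,DK26} where their stronger
guarantee is needed. It would be interesting to know whether those admit an
equally short construction, and how far the constants $10$ and $4$ can be
reduced together.

\end{document}
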